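# Chiral AdS Phase Transitions from Weak to Strong $\kappa$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the homogeneous ground state of $SU(2)$ Yang-Mills theory with an axion coupling $\kappa\,\theta F\wedge F$, in the probe limit on the planar $AdS_4$/Schwarzschild black hole. Eliminating the axion exactly leaves a minimisation problem which we treat without numerics. For a massless axion of positive kinetic energy we prove that the $p$-wave is the ground state at all $T<T_c$ when $\kappa$ is small. In an intermediate range of $\kappa$ there is instead a continuous transition to an isotropic $p+ip$ ground state. Above a critical coupling the transition is first order, at a temperature which grows like $\sqrt\kappa$. The isotropic phase never survives to low temperature, and at strong coupling it gives way to an anisotropic chiral phase. We also obtain bounds for a massive axion and show that the mass cannot push the transition below $T_c$.

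## 1. Introduction

Holography describes a superconductor as an $AdS$ black hole which grows charged hair [1,2]. In the $SU(2)$ version the hair is the gauge field itself. Gubser [3] found a transition to an isotropic $p+ip$ condensate. Gubser and Pufu [4] gave numerical evidence that near the critical temperature $T_c$ it decays to a $p$-wave, and suggested that the $p$-wave is preferred at all lower temperatures.

Tallarita [5] coupled this system to an axion and solved the $p+ip$ equations numerically for $\kappa\le0.2$. He reported a $\kappa$-independent $T_c$, a narrow window of first order transitions, and a decrease of $T_c$ with the axion mass. He left open whether the axion can make $p+ip$ the preferred phase, what happens at large $\kappa$, and whether a mass can destabilise the condensate. A later search [6] found no stable $p+ip$ solution.

Preferred chiral phases are known numerically in other models [7–10]. The closest is the five-dimensional model of Pando Zayas and Reichmann [7], where a Chern-Simons coupling to an extra Maxwell field favours $p+ip$ and can make the transition first order. The mechanism studied here is the four-dimensional analogue of theirs. The existence theorems of [11] concern solutions whose magnetic components do not vanish at the boundary, so they do not describe spontaneous condensation.

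In this paper we answer the three questions of [5] by comparing all homogeneous solutions at once. The sign of the axion kinetic term is decisive. In [5,6] it is that of a ghost, which we denote by $\sigma=-1$, while an ordinary axion has $\sigma=+1$. The coupling enters through

$$K=32\sigma\kappa^2 .$$

A *ground state* is a static homogeneous solution of least free energy at given temperature and chemical potential. Throughout, $T_c$ is the critical temperature at $\kappa=0$. For a massless axion we prove the following.

* **(A)** For $0\le K\le5/6$ the ground state is normal for $T\ge T_c$ and is a $p$-wave for every $T<T_c$. The same holds for all $K<0$ among solutions with nodeless electrostatic potential.
* **(B)** There are couplings $K_1<K_*$, with $23/16<K_*<7$, which separate three regimes. For $0\le K<K_1$ the normal phase ends at $T_c$ in a continuous transition to the $p$-wave. For $K_1<K<K_*$ it ends at $T_c$ in a continuous transition to the isotropic $p+ip$ phase. For $K>K_*$ it ends at some $T_*>T_c$ in a first order transition to a chiral phase.
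* **(C)** For $K>K_*$ the temperature $T_*$ is strictly increasing. It obeys the explicit bounds (4.4), both of which grow like $\sqrt{|\kappa|}$.
* **(D)** Below a temperature independent of $K$ no ground state is isotropic $p+ip$. For $K\ge900$ the ground state is chiral at every $T<T_*$. It is isotropic just below $T_*$, and of the form $p_x+i\lambda p_y$ with $0<\lambda<1$ at low temperature.

At $\kappa=0$, (A) proves the thermodynamic scenario of [4] for homogeneous states. Our tools are the direct method of the calculus of variations and Sturm comparison. Variational estimates of the linear instability were used for holographic superconductors in [12], and expansions about the zero mode in [13].

Section 2 sets up the model. Section 3 constructs the ground states and determines their shape, first without and then with a potential. Section 4 compares free energies in the same two cases. Section 5 treats the neighbourhood of $T_c$, and section 6 lists what remains open.

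## 2. The System

The matter action is

$$I=\frac1{2k_4^2g^2}\int d^4x\Big[\sqrt{-G}\Big(-\tfrac14F^a_{\mu\nu}F^{a\mu\nu}-\sigma(\partial\theta)^2-\sigma V(\theta)\Big)+\kappa\,\theta\,\epsilon^{\mu\nu\alpha\beta}F^a_{\mu\nu}F^a_{\alpha\beta}\Big],\tag{2.1}$$

with $F^a_{\mu\nu}=\partial_\mu A^a_\nu-\partial_\nu A^a_\mu+\epsilon^{abc}A^b_\mu A^c_\nu$, $\epsilon^{txyz}=1$ and $V=m^2\theta^2$. Since $1/g^2$ multiplies every term, $g\to\infty$ removes the back-reaction at any fixed $\kappa$ and temperature. The background is

$$ds^2=\frac1{z^2}\Big(-f\,dt^2+\frac{dz^2}f+dx^2+dy^2\Big),\qquad f=1-z^3 .$$

We use the ansatz

$$A=\phi\,\tau^3dt+\omega_1\tau^1dx+\omega_2\tau^2dy,\qquad R^2=\omega_1^2+\omega_2^2,\qquad P=\omega_1\omega_2,\tag{2.2}$$

with fields regular at the horizon and $\phi(0)=\mu>0$, $\phi(1)=0$, $\omega_i(0)=0$. In terms of the physical chemical potential $\hat\mu$ we have $\mu=3\hat\mu/4\pi T$, so large $\mu$ means low temperature. The charge density is $\rho=-\phi'(0)$ and the order parameters are $\omega_i'(0)$. With $\theta$ odd, the action preserves parity and time reversal. A state with $P\not\equiv0$ breaks both, and we call it *chiral*.

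Up to a positive factor, the free energy density is the on-shell value of

$$\Omega=\int\Big[-\frac{\phi'^2}2-\frac{\phi^2R^2}{2f}+\frac f2|\omega'|^2+\frac{P^2}2+\sigma\Big(\frac{f\theta'^2}{z^2}+\frac{m^2\theta^2}{z^4}\Big)-8\kappa\theta'\phi P\Big].\tag{2.3}$$

Integrals run over $0<z<1$ unless stated otherwise. The last term was discarded as imaginary in [5,6]. It must be kept, because at real chemical potential the Euclidean $A_\tau$ is imaginary too. The field equations are

$$\begin{aligned}\phi''&=\phi R^2/f+8\kappa\theta'P,\\(f\omega_1')'&=-\phi^2\omega_1/f+\omega_2^2\omega_1-8\kappa\theta'\phi\,\omega_2\qquad(\text{and }1\leftrightarrow2),\\(f\theta'/z^2)'&=m^2\theta/z^4+4\sigma\kappa(\phi P)' .\end{aligned}\tag{2.4}$$

For $\sigma=-1$, $\omega_1=\omega_2$ and $r=1/z$ these are equations (2.5)–(2.7) of [5].

We shall use the notation

$$q=\frac{(1-z)^2}f=\frac{1-z}{1+z+z^2},\qquad\xi=\int_0^z\frac{dy}{f(y)},\qquad s=\frac z{1-z},\qquad e=\int f|\omega'|^2,$$

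and the inequalities

$$R^2\le e\,\xi,\qquad\xi\le z/\sqrt f,\qquad z^2q<2/27 .\tag{2.5}$$

The first is Cauchy-Schwarz, and the second follows by differentiation. The third follows from
$$27z^3-25z^2+2z+2=\big(z-\tfrac{31}{54}\big)^2(27z+6)+\tfrac{11}{486}-\tfrac z{108}>0 .$$

We also need Jacobi's principle. If an operator $\mathcal O=-\partial f\partial+W$ admits a positive function $\chi$ with $\mathcal O\chi\ge0$, then its quadratic form obeys

$$\langle\eta,\mathcal O\eta\rangle\ge\int f\chi^2\big((\eta/\chi)'\big)^2\ge0 .\tag{2.6}$$

For $\eta$ of compact support in $(0,1)$ this is an integration by parts. Such $\eta$ are dense among functions with $\eta(0)=0$ and $\int f\eta'^2<\infty$, because $\xi(1)=\infty$.

The normal phase has $\phi=\mu(1-z)$ and $\omega=0$. With no axion background it becomes linearly unstable at

$$\mu_c^2=\min_\eta\frac{\int f\eta'^2}{\int q\eta^2},\qquad8\le\mu_c^2<16 .\tag{2.7}$$

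We call the positive minimiser $\psi$. For the upper bound take $\eta=1-(1-z)^3$, which has $\int f\eta'^2=99/56$ and $\int q\eta^2\ge\int(1-z)^2\eta^2=1/9$. For the lower bound use (2.6) with $\chi=z(2-z)$, for which
$$-(f\chi')'/q=2(1+z+4z^2)(1+z+z^2)\ge2+4z+12z^2\ge8\chi .$$

## 3. Solutions

From now on $\sigma=+1$ unless stated otherwise.

### 3.1 $V(\theta)=0$

The axion equation integrates to $\theta'=4\sigma\kappa z^2\phi P/f$. The integration constant is zero because $f\theta'$ and $\phi$ both vanish at the horizon. Substituting in (2.3) gives

$$\Omega[\phi,\omega]=-\frac12\int\phi'^2+\frac12\sum_i\langle\omega_i,H\omega_i\rangle+\frac12\int UP^2,\tag{3.1}$$

$$H=-\partial f\partial-\frac{\phi^2}f,\qquad U=1-\frac{Kz^2\phi^2}f .$$

With $u,v=(\omega_1\pm\omega_2)/\sqrt2$, $Q=R^2+Kz^2P^2$ and $H_\pm=H\pm UP$, the remaining equations are

$$\phi''=Q\phi/f,\qquad H_+u=0,\qquad H_-v=0 .\tag{3.2}$$

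The functional (3.1) is strictly concave in $\phi$, so the first equation says that $\phi$ maximises it. This maximiser is positive and convex on $[0,1)$. Writing $\phi=\mu(1-z)h$, convexity means that $h$ is non-increasing from $h(0)=1$. The free energy relative to the normal phase is then

$$\Delta\Omega[\omega]=\tfrac12\big(E-\mu^2S\big),\qquad E=e+\int P^2,\qquad S=\min_{h(0)=1}\int\big[(1-z)^2h'^2+qQh^2\big].\tag{3.3}$$

Here we used $\mu^2(1+S)=\int(\phi'^2+Q\phi^2/f)$, which also gives $\rho=\mu(1+S)$. Solutions are exactly the critical points of (3.3), so its minimisers are the ground states.

**Existence.** In the variable $s$,
$$S=\min_h\int_0^\infty\big[h_s^2+(1-z)^2qQh^2\big]ds .$$
From (2.5) and $f\ge1-z$ we have

$$\begin{aligned}(1-z)^2qR^2&\le e\,z(1-z)^2\le e\min\big(s,\tfrac4{27}\big),\\(1-z)^2qz^2P^2&\le\tfrac14e^2(z^2q)^2\le\tfrac14e^2\min\big(s^2,\tfrac2{27}\big)^2 .\end{aligned}\tag{3.4}$$

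The trial function $h=\exp(-e^{1/3}s)$ therefore gives

$$S\le\big(\tfrac34+\tfrac3{16}K\big)e^{1/3}.\tag{3.5}$$

So $e$ is bounded along a minimising sequence, and a subsequence converges weakly and locally uniformly. Since $R^2\le e\xi$ and $\xi$ diverges only logarithmically, $Q$ and $P^2$ converge in $L^1$. The optimal $h$ obeys $qh^2\le\int\phi'^2/\mu^2\le1+S$, so $S$ converges as well. As $e$ is weakly lower semicontinuous, the limit is a minimiser. It solves (3.2) with the natural condition $f\omega'\to0$ at $z=1$. Integrating the equations from the horizon shows that it is bounded there, and then smooth.

**Generality of the ansatz.** For a general static homogeneous field in radial gauge, $\phi$, $A_x$ and $A_y$ are colour vectors. The same elimination gives

$$2\Omega=\int\Big[-|\phi'|^2-\frac{\sum_i|\phi\times A_i|^2+Kz^2(\phi\cdot A_x\times A_y)^2}f+f\sum_i|A_i'|^2+|A_x\times A_y|^2\Big].$$

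This is again concave in $\phi$. Restricting $\phi$ to the $\tau^3$ direction and then deleting $A^3_i$ can only lower its maximum. Put
$$a_\pm=\big[A_x^1\pm A_y^2+i(A_x^2\mp A_y^1)\big]/\sqrt2 .$$
The remaining non-derivative terms depend only on $|a_\pm|$, and $\big||a_\pm|'\big|\le|a_\pm'|$. Hence the configuration (2.2) with $u=|a_+|$ and $v=|a_-|$ does at least as well.

**Types of ground state.** Replacing any one of $\omega_1,\omega_2,v$ by its modulus leaves (3.3) unchanged, so it takes a minimiser to another smooth solution. An interior zero is then a double zero of a solution of a linear equation. Thus each of the three functions is nodeless or identically zero. Up to signs and exchange, a condensed ground state is one of the following:

* a $p$-wave, with $\omega_1>\omega_2=0$;
* isotropic $p+ip$, with $\omega_1=\omega_2>0$;
* anisotropic chiral, with $\omega_1>\omega_2>0$ and $\lambda=\omega_2'(0)/\omega_1'(0)\in(0,1)$.

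**A bound on the potential.** If $\phi$ is positive and convex, $\phi(1)=0$ and $H\ge0$, then

$$z^2\phi^2/f<6/5 .\tag{3.6}$$

To see this, write the tangent to $\phi$ at $z$ as $a(1-y/\ell)$, with $z<\ell\le1$. It lies below $\phi$. Test $H$ on the function equal to $1-(1-y/\ell)^3$ for $y<\ell$ and to $1$ beyond. This gives $a^2\ell/9\le9/(5\ell)$. With $t=z/\ell\ge z$,
$$z^2\phi^2/f\le(a\ell)^2t^2q(t)<\tfrac{81}5\cdot\tfrac2{27}=\tfrac65 .$$

**Weak coupling.** We now prove (A). For $\mu>\mu_c$, minimising (3.3) with $\omega_2=0$ gives a nodeless $p$-wave $(\phi_p,\omega_p)$, independent of $K$. For $\mu\le\mu_c$ let $(\phi_p,\omega_p)$ be the normal solution. In both cases the operator $H$ built from $\phi_p$ is non-negative, by (2.6) or (2.7). For $K\le5/6$, (3.6) then gives $U>0$. By (3.1), every $\omega$ satisfies

$$\max_\phi\Omega[\phi,\omega]\ \ge\ \Omega[\phi_p,\omega]\ \ge\ -\frac12\int\phi_p'^2=\Omega[\phi_p,\omega_p].$$

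Equality requires $H\omega_i=0$, $P=0$, and that $\phi_p$ solve the $\phi$ equation for $\omega$. This fixes $\omega$ up to signs and exchange.

For $K<0$, a solution with $\phi>0$ on $[0,1)$ still maximises $\Omega$ over $\phi$, by Jacobi's principle for $-\partial^2+Q/f$. The same chain of inequalities applies to it, and (A) follows.

For $K\le0$ every isotropic solution also has a negative mode, since $\langle u,H_-u\rangle=-2\int UPu^2<0$. This agrees with the instabilities found in [4,6].

**High temperature.** We next show that *for any $K\ge0$, a condensed ground state with $\mu\le\sqrt2$ is isotropic.* From (3.2),

$$\tfrac12\big(f(R^2)'\big)'=f|\omega'|^2-\phi^2R^2/f+2UP^2\ \ge\ -2\phi\phi'' .\tag{3.7}$$

Integrate from $z$ to $1$ and use $\int_z^1\phi'^2\ge\phi^2/(1-z)$. This gives
$$\tfrac12f(R^2)'\le-2\phi\phi'-\frac{2\phi^2}{1-z}=-\mu^2(1-z)^2(h^2)' .$$
Since $q\le1$ and $h$ is non-increasing, $R^2/2\le\mu^2(1-h^2)$. Hence

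$$\phi^2/f+R^2/2\le\mu^2 .\tag{3.8}$$

Now $UP\le P\le R^2/2$, so $H_-v=0$ implies $\int fv'^2\le\mu^2\int v^2$. If $v\neq0$ we also have $\int fv'^2>\int(1-z^2)v'^2\ge2\int v^2$, because $2$ is the lowest odd Legendre eigenvalue. So $v=0$ when $\mu^2\le2$.

**Low temperature.** Finally we show that *there is a number $\mu_n$, independent of $K\ge0$, such that no ground state with $\mu>\mu_n$ is isotropic.* Suppose $\omega_1=\omega_2=\omega>0$ is a ground state with $\mu\ge18$. The symbols $\lesssim$ and $\gtrsim$ will hide constants independent of $K$ and $\mu$.

We have $H_+\ge0$ by (2.6). Also $H_-\ge0$, because $H_-$ is the second variation of (3.3) in the direction $v$. So $H\ge0$, and (3.6) gives $z\phi<9/8$. Put $Y=Q/f$, so that $\phi''=Y\phi$. The $\omega$ equation and (3.8) give

$$(f\omega')'\le\omega^3-\frac{\phi^2Y}{2\omega},\qquad\omega\le\mu .\tag{3.9}$$

The first step is to show that $\omega$ reaches a size of order $\mu$. Suppose $\int_0^\delta zY\le1/2$. The Dirichlet Green function $G(z,y)$ of $-\partial^2$ on $[0,\delta]$ is at most $y(1-z/\delta)$, so $\phi\ge\frac\mu2(1-z/\delta)$ there. At $z=\delta/2$ this forces $\delta<9/\mu$. We may therefore fix $\delta<9/\mu$ with $\int_0^\delta zY=1/2$.

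By (3.9), $\omega_{\xi\xi}\le\mu^2\omega$, so $\omega/\sinh\mu\xi$ is non-increasing. Hence $\omega(z)\lesssim\omega(z/2)$ and $Y(z)\lesssim Y(z/2)$ for $z\le\delta$, which gives $\int_0^{\delta/2}zY\gtrsim1$. Let $M$ be the maximum of $\omega$ on $[0,\delta]$. Multiply (3.9) by $z(1-z/\delta)^2$ and integrate twice by parts on $[0,\delta]$. The result is
$$\mu^2/M\lesssim M+M^3\delta^2\lesssim M .$$
So $\omega(z_0)\ge c\mu$ at some $z_0<9/\mu$, with $c>0$ an absolute constant.

The second step controls the tail. Let $b=\sqrt2/(c\mu)$ and $\chi=\sqrt2/(\xi+b)$, which solves $\chi_{\xi\xi}=\chi^3$. Since $\omega_{\xi\xi}\le\omega^3$, the difference $\chi-\omega$ has no positive interior maximum. Thus $\omega\ge\chi$ for $z\ge z_0$, and (2.5) gives $Y\ge4/(z+b)^2$ there. Comparison in $\phi''=Y\phi$ yields
$$\phi\le\mu\Big(\frac{z_0+b}{z+b}\Big)^{3/2}\lesssim\mu^{-1/2}z^{-3/2}.$$
By convexity, $\int_a^1\phi\phi''\le2\phi(a)\phi(a/2)/a$, which tends to zero as $\mu\to\infty$ for each fixed $a>0$.

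For a fixed $\eta$ of compact support in $(0,1)$ and large $\mu$ we now have

$$\langle\eta,H_-\eta\rangle\le\int\Big(f\eta'^2-\chi^2\eta^2+\frac{\phi\phi''}{\chi^2}\eta^2\Big)\ \longrightarrow\ \int\Big(f\eta'^2-\frac{2\eta^2}{\xi^2}\Big),$$

uniformly in $K$. Near $z=0$ we have $f\to1$ and $\xi/z\to1$, and $2$ exceeds the sharp Hardy constant $1/4$. The limit is therefore negative for a suitable $\eta$, contradicting $H_-\ge0$.

Physically, the axion attracts the two components only where $\phi$ is unscreened. Deeper in the bulk the Yang-Mills repulsion acts alone.

### 3.2 $V(\theta)\neq0$

Take $m^2>0$. We must now distinguish whether the axion is sourced.

**No source.** Here $\theta$ is normalisable and minimises (2.3). Its terms contribute $-\frac K2N_m[\phi P]$, where

$$N_m[j]=\sup_\theta\frac{\big(\int\theta'j\big)^2}{\int(f\theta'^2/z^2+m^2\theta^2/z^4)},\qquad N_0[j]=\int\frac{z^2j^2}f .$$

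The function $\chi=z^{3/2}$ obeys $-(f\chi'/z^2)'\ge\frac94\chi/z^4$. Jacobi's principle then gives $\int f\theta'^2/z^2\ge\frac94\int\theta^2/z^4$, and so
$$N_0/(1+4m^2/9)\le N_m\le N_0 .$$
Equation (3.3) holds with $N_m[(1-z)hP]$ in place of $\int qz^2P^2h^2$. For every $\omega$ it follows that

$$S_{K_m,\,0}\ \le\ S_{K,\,m}\ \le\ S_{K,\,0},\qquad K_m=\frac K{1+4m^2/9},\tag{3.10}$$

where the subscripts give the coupling and the mass. Since $N_m$ is a non-negative quadratic form dominated by $N_0$, the existence proof is unchanged. The axion term is quartic in $\omega$, so the linear instability stays at $\mu_c$.

**With a source.** The normal phase now carries a profile $\theta_n\sim\theta_0z^{\Delta_-}$, where $\Delta_\pm=\frac32\pm\sqrt{\frac94+m^2}$. We take $m^2<4$, so that $\Delta_->-1$ and the integrals below converge. The function $f\theta_n\theta_n'/z^2$ is strictly increasing and vanishes at $z=1$. Hence $\theta_n'$ has one sign.

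The quadratic forms for $u$ and $v$ about the normal phase are

$$H-8\kappa\theta_n'\phi\qquad\text{and}\qquad H+8\kappa\theta_n'\phi .\tag{3.11}$$

For $\kappa\theta_0\ne0$, one of them is negative on $\psi$ for all $\mu\ge\mu_c$, and by continuity on an interval below $\mu_c$. *A source therefore strictly raises the temperature of the instability*, for either $\sigma$. The solutions of [5] have a source and retain only $u$. With $\kappa,\theta_n>0$ this is the chirality whose condensation is delayed, which accounts for the decrease reported there.

## 4. Free Energy

### 4.1 $V(\theta)=0$

By (3.3), the normal phase is a ground state exactly when $\mu\le\mu_*$, where

$$\mu_*^{-2}=\sup_{\omega\ne0}\,S/E .\tag{4.1}$$

Small multiples of $\psi$ give $\mu_*\le\mu_c$. The functional $S$ is non-decreasing in $K$, and strictly increasing if $\omega$ is chiral. So $\mu_*$ is non-increasing, and we define
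$$K_*=\sup\{K:\mu_*(K)=\mu_c\}.$$
Taking $h=1$ in (3.3) gives

$$S\le e/\mu_c^2+O(Ke^2),\qquad\text{and}\qquad S<e/\mu_c^2\ \text{ if }P\equiv0,\ \omega\ne0 .\tag{4.2}$$

In particular any condensed ground state with $\mu\le\mu_c$ is chiral.

**Order of the transition.** Let $K>K_*$ and let $\mu$ decrease to $\mu_*<\mu_c$. The ground states satisfy $e\le E<\mu^2S$. By (3.5) and (4.2), $e$ stays bounded and bounded away from zero, and so does $S$. A weak limit $\omega_*$ has $S>0$ and $\Delta\Omega\le0$ at $\mu_*$.

Thus $\omega_*$ is a chiral ground state coexisting with the normal phase, and $\rho$ jumps by $\mu_*S[\omega_*]$. The transition is first order. Raising $K$ makes $\Delta\Omega[\omega_*]$ negative, so $\mu_*$ is strictly decreasing.

Now let $K<K_*$ and let $\mu$ decrease to $\mu_c$. A non-zero weak limit of ground states would be chiral with $\Delta\Omega\le0$ at $\mu_c$. A slightly larger coupling, still below $K_*$, would make its free energy negative, which is impossible. So every weak limit is zero, $S\to0$, and $E\le\mu^2S\to0$. The transition is continuous.

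**The transition temperature.** Use $h=\exp(-ks)$ with $k=\sqrt K\,e/27$. Bounding the $R^2$ term by (2.7) and the $P^2$ term by (3.4) gives $S\le e/\mu_c^2+k$.

For lower bounds on $S$, let $J(0)=1$ and $J(1)=0$. Cauchy-Schwarz applied to $1=-\int(Jh)'$ and to $\mu=-\int(J\phi)'$ gives

$$\frac1S\le\int\Big(\frac{J^2}{(1-z)^2}+\frac{J'^2}{qQ}\Big),\qquad\frac1{1+S}\le\int\Big(J^2+\frac{fJ'^2}Q\Big).\tag{4.3}$$

Take $\omega_1=\omega_2=az$ and $J=1-6z^5+5z^6$. Then $E=\frac32a^2+\frac15a^4$. Since $Q\ge Ka^4z^6$, the first inequality gives $1/S\le\frac{25}{11}+150/(Ka^4)$. Choosing $Ka^4=66$ yields $S\ge11/50$. Inserting the upper and lower bounds on $S$ in (4.1), we obtain for every $K>0$

$$\Big(\frac{56}{\sqrt K}+\frac{60}K\Big)^{-1}\ \le\ \Big(\frac{4\pi T_*}{3\hat\mu}\Big)^2=\frac1{\mu_*^2}\ \le\ \frac1{\mu_c^2}+\frac{\sqrt K}{27}.\tag{4.4}$$

This proves (C). For all sufficiently large $|\kappa|$ it gives
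$$0.075\sqrt{|\kappa|}<T_*/\hat\mu<0.11\sqrt{|\kappa|}.$$

**Strong coupling.** Let $K\ge900$. Then (4.4) gives $\mu_*^2\le29/15<2$. By section 3.1 the ground state is isotropic $p+ip$ throughout $\mu_*<\mu\le\sqrt2$. It remains to exclude the $p$-wave for $\mu>\mu_c\ge\sqrt8$.

If $P\equiv0$, (3.4) with exponential $h$ gives both $S\le\frac34e^{1/3}$ and $S\le\sqrt{4e/27}$. Maximising $\mu^2S-e$ over $e$,

$$-2\Delta\Omega\le\min\big(\mu^3/4,\ \mu^4/27\big)\qquad(P\equiv0).\tag{4.5}$$

For a chiral competitor, set $\ell=4/(3\mu)<1$ and $w=1/(2\ell)$. Take $\omega_1=\omega_2=wz/\ell$ for $z\le\ell$. For $z>\ell$ take $\omega_1=w$ and $\omega_2=w\exp[-w(z-\ell)]$. Then
$$E\le\frac{2w^2}\ell+\frac{w^4\ell}5+w^3=\frac{51}{80\ell^3}.$$
The second inequality in (4.3), with $J=\max(0,1-(z/\ell)^7)$, gives
$$\frac1{1+S}\le\ell\Big(\frac{49}{60}+\frac{112}K\Big)<\ell .$$
Hence this state has $-2\Delta\Omega>0.48\mu^3-\mu^2$. That exceeds $\mu^4/27$ for $\sqrt8\le\mu\le5$, and exceeds $\mu^3/4$ for $\mu\ge5$.

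The ground state is therefore chiral for all $\mu>\mu_*$. For $\mu>\mu_n$ it cannot be isotropic, so it has $0<\lambda<1$. This proves (D). At least one further transition, at which isotropy is lost, lies inside the chiral phase.

### 4.2 $V(\theta)\neq0$

Without a source, (3.10) and (4.1) give

$$\mu_*(K,0)\le\mu_*(K,m)\le\mu_*(K_m,0)\le\mu_c,\qquad K_*\le K_*(m)\le\big(1+\tfrac49m^2\big)K_* .\tag{4.6}$$

The $p$-wave does not feel the axion. So (3.10) also shows that (A) holds for $0\le K\le5/6$ at every mass, and that the condensed phase is chiral at all temperatures when $K_m\ge900$.

The argument for the order of the transition carries over, because $S$ still increases strictly with $K$ on chiral states. Indeed, if $N_m$ vanished on the optimal $h$, then $hP=0$ and $h$ would solve the $K=0$ equation. It would be positive, forcing $P=0$. Thus the transition is continuous below $K_*(m)$ and first order above it. By (4.4) and (4.6), $T_*$ grows like $\sqrt{|\kappa|}$ at every fixed mass.

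With a source and $m^2<4$, we compare phases at equal $\theta_0$ by writing $\theta=\theta_n+\vartheta$ with $\vartheta=O(z^{\Delta_+})$. Terms containing only $\theta_n$ cancel in $\Delta\Omega$. The cross term reduces to $-2f\theta_n'\vartheta/z^2$ at the boundary, and is cancelled by that of the standard counterterm $\Delta_-\theta^2/z^3$ [14]. What remains is the source-free functional of $\vartheta$ plus the finite term

$$-8\kappa\int\theta_n'\,\phi P .$$

This term is weakly continuous in $\omega$. On the trial function used for (3.5) it is $O(e^{1-(1+\Delta_-)/3})=o(e)$ at large $e$. A ground state therefore exists. By (3.11) it has $\Delta\Omega<0$ for all $T\le T_c$ and on an interval above $T_c$. With or without a source, the mass does not restore the normal phase below $T_c$.

## 5. Analytic Calculations near $T_c$

We return to $m=0$ and complete the proof of (B). Near $\omega=0$ and $\mu=\mu_c$ the functional (3.3) is analytic, and its only soft modes are $\omega_i=\alpha_i\psi$. The other modes are eliminated by the implicit function theorem. They do not contribute at quartic order, since (3.3) is even in $\omega$. Maximising (3.1) over $\phi$ gives

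$$2\Delta\Omega=-(\mu^2-\mu_c^2)\,|\alpha|^2\int q\psi^2+D|\alpha|^4+(I_0-KI_1)\,\alpha_1^2\alpha_2^2+\dots\tag{5.1}$$

The coefficients are
$$I_0=\int\psi^4,\qquad I_1=\mu_c^2\int z^2q\psi^4,\qquad D=\int\phi_2'^2,$$
where $\phi_2''=\mu_c\psi^2/(1+z+z^2)$ and $\phi_2(0)=\phi_2(1)=0$. Define

$$K_1=I_0/I_1,\qquad K_2=(I_0+4D)/I_1 .$$

By symmetry the full reduced functional depends only on $|\alpha|^2$ and $\alpha_1^2\alpha_2^2$. Its small minimisers are therefore exactly $p$-waves for $K<K_1$, and exactly isotropic for $K_1<K<K_2$. For $K>K_2$ the quartic term is negative along $\alpha_1=\alpha_2$, so $K_*\le K_2$.

For $K<0$, (5.1) shows that the $p+ip$ branch always leaves $T_c$ towards lower temperature. By (A) it never beats the normal phase above $T_c$ while $\phi$ is nodeless. We therefore do not confirm the first order window of [5], which was inferred from a turning point of the horizon electric field rather than of $\mu$.

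For $K<K_*$ the ground states near $T_c$ are small, so (5.1) describes them. To establish the middle regime of (B) we must still exclude a first order transition setting in before $K_1$. We do so by proving

$$K_1<23/\mu_c^2\le K_* .\tag{5.2}$$

**The bound on $K_1$.** We need $\int\gamma\psi^4>0$, where $\gamma=23z^2q-1$.

The function $f(z\psi'-\psi)$ vanishes at both ends. Its derivative $z(3z-\mu_c^2q)\psi$ changes sign once, from negative to positive. So the function is negative, and $\psi/z$ decreases. Next,

$$\frac{\psi'(z)}{1-z^2}=\mu_c^2\,\frac{\int_z^1q\psi\,dy}{\int_z^1y(1-y)(2+5y+5y^2)\,dy}$$

decreases, because the ratio of the integrands does. Hence $(\psi^4)'=\beta(z)\,z^3(1-z^2)$ with $\beta$ positive and decreasing.

The moments $M_k=\int z^kq$ obey $M_k-M_{k+3}=2/[(k+1)(k+2)(k+3)]$, with
$$M_0=\frac\pi{2\sqrt3}-\frac{\ln3}2,\qquad M_2=\frac32-\frac\pi{2\sqrt3}-\frac{\ln3}2 .$$
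Thus $M_2>0.04379$, $M_6=M_0-\frac7{20}>0.007593$ and $M_8=M_2-\frac{11}{280}<0.004509$.

Let $\Gamma(z)=\int_z^1\gamma$, so that $\Gamma(0)=23M_2-1>0$. The numerator of $\gamma$ is a cubic which is negative at $0$ and at $1$, so $\gamma$ has the sign pattern $-,+,-$. Therefore $\Gamma$ changes sign exactly once, from positive to negative, at some $z_1$. It follows that

$$\int\gamma\psi^4=\int\Gamma\,(\psi^4)'\ \ge\ \beta(z_1)\int\Gamma z^3(1-z^2)=\beta(z_1)\Big[23\Big(\frac{M_6}4-\frac{M_8}6\Big)-\frac{11}{420}\Big].$$

The bracket exceeds $0.0263-0.0262>0$, as required.

**The bound on $K_*$.** Let $\mu=\mu_c$ and $0\le K\le23/\mu_c^2$, and suppose there is a condensed ground state. Put $U_-=\max(-U,0)$. We have $1-U\le23z^2q<2$, so $2U_-\le1-U$. We also have $U_-\le4q$, because
$$23z^3-22z^2-3z+5=\big(z-\tfrac7{10}\big)^2\big(23z+\tfrac{51}5\big)+\tfrac z{100}+\tfrac1{500}>0 .$$

The identity in (3.7) and $|\omega'|^2\ge R'^2$ give

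$$-(fR')'\le WR,\qquad W=\frac{\phi^2}f+\frac{2U_-P^2}{R^2}.\tag{5.3}$$

The two bounds on $U_-$ imply

$$WR^2\le\phi\phi'',\qquad W\le q\,(\mu_c^2h^2+2R^2).\tag{5.4}$$

In particular $\Lambda=\sup W/(\mu_c^2q)$ is finite. The $\phi$ equation gives $\mu_c^2\big((1-z)^2(h^2)'\big)'\ge2\phi\phi''$. Integrating this and (5.3) twice, and writing $y_<=\min(y,z)$, we find

$$R(z)\le\int\xi(y_<)\,WR\,dy,\qquad\mu_c^2\big(1-h(z)^2\big)\ge2\int s(y_<)\,WR^2\,dy .$$

By (2.5), $\xi^2/s\le z/(1+z+z^2)$, and the right side is increasing. Cauchy-Schwarz therefore gives

$$2R^2\le\Lambda c_0\,\mu_c^2(1-h^2),\qquad c_0=\mu_c^2\int\frac{zq}{1+z+z^2}=\mu_c^2\Big(\frac23-\frac\pi{3\sqrt3}\Big).$$

By (2.7), $c_0<16\times0.0621<1$. Inserting this in (5.4),
$$\frac W{\mu_c^2q}\le h^2+\Lambda c_0(1-h^2).$$
So $\Lambda\le\max(1,\Lambda c_0)$, which forces $\Lambda\le1$. Since $h<1$ in a condensed state, $W<\mu_c^2q$ on $(0,1)$. Then (5.3) gives $\int fR'^2<\mu_c^2\int qR^2$, contradicting (2.7). This proves (5.2).

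**The size of $K_*$.** From (5.2) and (2.7), $K_*>23/16$. The Poincaré inequality gives $D\le\pi^{-2}\int\phi_2''^2$. Since $\psi$ increases, Chebyshev's integral inequality gives
$$D\le\frac{\mu_c^2I_0}{\pi^2}\int\frac{dz}{(1+z+z^2)^2}=\frac{2\mu_c^2I_0}{9\sqrt3\,\pi}.$$
Hence $K_*\le K_2<23\big(\frac18+\frac8{9\sqrt3\,\pi}\big)<7$, which completes (B).

In terms of the original coupling, $0.21<|\kappa_*|<0.47$. For orientation, the numerical value $\mu_c\approx3.7$ of [5] places the point $K=23/\mu_c^2$ at $|\kappa|\approx0.23$.

## 6. Conclusions

An axion of positive kinetic energy turns the repulsion between the two components of the condensate into an attraction wherever $Kz^2\phi^2>f$. We showed that this never happens in the ground state at weak coupling, where the $p$-wave is preferred at all $T<T_c$. At larger coupling the transition leads to an isotropic $p+ip$ ground state. At still larger coupling it becomes first order, at a temperature which grows like $\sqrt{|\kappa|}$. Neither a large coupling nor a mass drives the transition temperature to zero, a possibility raised in [5]. At strong coupling the ground state stays chiral at all lower temperatures but loses its isotropy, a phase which a comparison of the $p$-wave and $p+ip$ ansätze alone would miss.

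Several questions remain open. We have not decided whether $K_*=K_2$, which would make $K_*$ a tricritical point. We have not located the boundary between the $p$-wave and chiral phases far below $T_c$ for $5/6<K<900$, and neither constant is expected to be sharp. The order of the transition at which isotropy is lost is unknown, and the statements about isotropy were proved only for $m=0$.

All our results concern static homogeneous states in the probe limit at fixed chemical potential. Pseudoscalar couplings can also produce striped phases [15]. These should be compared with the ground states found here, and back-reaction should be included at low temperature.
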